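# Smooth finite-dimensional reduction of the Cahn–Hilliard equation in arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostianko and Zelik constructed $C^{1+\varepsilon}$ inertial manifolds for the Cahn–Hilliard equation on the cubic 3-torus, using arithmetic properties of its spectrum. We treat every bounded Lipschitz domain and every closed manifold of dimension at most three, for analytic nonlinearities such as $u^3-u$. For every $n$ and all large $N$ we construct a $C^n$ graph over the first $N$ eigenfunctions that contains the global attractor. Solutions are tracked, at any prescribed exponential rate, by solutions of the unmodified equation that lie on this graph. The graph is an inertial manifold for a prepared equation that agrees with the original one on an exponential attractor and has the same global attractor. The finite length of gradient trajectories replaces all spectral gap and spatial averaging assumptions.

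## 1. Introduction

### Setting

Let $\Omega$ be a bounded Lipschitz domain with Neumann boundary conditions, or a closed connected Riemannian manifold, of dimension at most three. Let $H$ be the space of mean-zero functions in $L^2(\Omega)$, and $\Pi$ the projection onto $H$. The $L^2$ norm is written $\|\cdot\|$.

The operator $A=-\Delta$ on $H$ has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenfunctions $\phi_k$. Let $P_N$ project onto the first $N$ of them, and let $Q_N=I-P_N$. We use the following notation.

- $H^s=D(A^{s/2})$ has norm $\|\cdot\|_s$, and $B_R$ is the closed ball of radius $R$ in $H^2$.
- $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $H^{-1}$.
- $X=H^{7/4}$. The bound $\|e^{-tA}\|_{H\to L^\infty}\le Ct^{-3/4}$ [D] gives $X\subset L^\infty$.

The Cahn–Hilliard equation is
$$u_t+A\big(Au+F(u)\big)=0,\qquad F(u)=\Pi f(u).\tag{1}$$
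A nonzero mean is absorbed by translating $f$. We assume:

**(H1)** $f\in C^\infty(\mathbb R)$, and $f'(s)\ge-\kappa$ and $f(s)\operatorname{sgn}s\ge-\kappa$ for some $\kappa\ge0$.

**(H2)** Either $f$ is real analytic, or near each equilibrium $u_*$ the equilibria form a manifold of dimension $\dim\ker(A+F'(u_*))$.

Both hold for $f(s)=\nu\big((s+m)^3-(s+m)\big)$, for all $\nu>0$ and $m\in\mathbb R$. The second alternative in (H2) includes the case where all equilibria are hyperbolic. Equation (1) generates a semigroup $S_t$ on $X$ with a global attractor $\mathcal A$.

As in [KZ1], an *inertial manifold* for a semigroup $\tilde S_t$ on $H^{-1}$ is a Lipschitz graph $\mathcal M$ over $P_NH$ with two properties. First, $\tilde S_t\mathcal M=\mathcal M$. Second, for every $u_0$ there is $v_0\in\mathcal M$ with $|\tilde S_tu_0-\tilde S_tv_0|\le Ce^{-ct}|u_0-v_0|$.

### Previous results

The classical theory [FST, CFNT, T] requires large gaps $\lambda_{N+1}-\lambda_N$. It applies to (1) in one dimension and in special geometries such as the square 2-torus and spheres.

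Kostianko and Zelik [KZ1] extended the spatial averaging method of Mallet-Paret and Sell [MS] to (1). On the cubic 3-torus they obtained $C^{1+\varepsilon}$ inertial manifolds for infinitely many $N$, after modifying the equation outside an absorbing ball. Kostianko, Li, Sun and Zelik [KLSZ] covered fractional and higher-order versions, again on special tori and with regularity $C^{1+\varepsilon}$.

For equations $u_t+Au=F(u)$, Kostianko and Zelik [KZ2] obtained $C^n$ manifolds by modifying $F$ outside a smaller invariant set that tracks all solutions. See [NLSY] for the one-dimensional Burgers equation. The result of [KZ2] requires $\limsup(\lambda_{N+1}-\lambda_N)=\infty$, which fails on the cubic 3-torus.

In general domains, the available reductions are Hölder continuous ones given by Mañé projections (see [Z]) and approximate ones, such as the recent construction in [KS]. Romanov [R] gave criteria for an attractor to be a Lipschitz graph, and they can fail for abstract parabolic equations [EKZ]. To my knowledge, even the Lipschitz graph property was unknown for (1) in general two- and three-dimensional domains. The further problem of finding an ODE with exactly the same attractor is discussed in [PRS].

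### New results

**Theorem 1.** Assume (H1) and (H2), and let $\theta,R_0>0$. There is a compact set $K\subset X$ with $\mathcal A\subset K$ and $S_tK\subset K$ that has the following properties.

**(a)** There is $C$ such that for every $u_0\in B_{R_0}$ there is $v_0\in H^2$ with
$$S_tv_0\in K,\qquad \|S_tu_0-S_tv_0\|_X\le Ce^{-\theta t}\qquad(t\ge1).$$

Moreover, for every $n\ge1$ there is $N_0$ such that the following hold for **all** $N\ge N_0$.

**(b)** $K$ lies in the graph $\mathcal M_N$ of a map $\Phi_N\in C_b^n(P_NH;Q_NH^2)$, and $\|\Phi_N\|_{C^n}\to0$ as $N\to\infty$.

**(c)** There is $\tilde F\in C_b^n(H;H)$, equal to $F$ on $K$, such that $\mathcal M_N$ is an inertial manifold for $u_t+A(Au+\tilde F(u))=0$. The global attractor of this equation is exactly $\mathcal A$.

Thus $K$ is an exponential attractor, and $P_N$ conjugates (1) on $K$ to a $C^n$ system of ODEs in $\mathbb R^N$ restricted to $P_NK$. The global attractor of that system is exactly $P_N\mathcal A$.

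The theorem removes the restriction on the geometry. It covers, for example, balls, all boxes and all flat tori. For $n\ge2$ it is new even on the cubic torus.

The comparison with [KZ1] has two qualifications. We assume (H1) and (H2), whereas [KZ1] allows $f\in C^3$. Also, as in [KZ2], our prepared equation agrees with (1) on a forward invariant tracking set rather than on an absorbing ball. For $n\ge2$ this second difference cannot be avoided.

**Proposition 2.** Let $\Omega=\mathbb R^3/2\pi\mathbb Z^3$ and $f(s)=(s+m)^3-(s+m)$ with $m=1/\sqrt3$. For all large $N$, no $C^2$ graph $P_NH\to Q_NX$ through the equilibrium $0$ is locally invariant under (1) near $0$.

We do not claim that in general domains some Lipschitz graph is invariant under (1) in a full neighbourhood of $\mathcal A$.

### Method

Differences of solutions satisfy a self-adjoint linear equation. By the Łojasiewicz–Simon inequality [S, RH], its potential has uniformly bounded total variation in time. The Dirichlet quotient estimate of Agmon–Nirenberg and Bardos–Tartar [AN, BT] therefore holds uniformly for all time. This gives a Lipschitz graph and, by duality, tracking. Smoothness follows by descending through the critical energies.

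Dirichlet quotients were used to parametrize attractors in one space dimension by Kukavica [Ku]. Flowing a finite-dimensional set forward goes back to [CFNT], and the hierarchy of weights in Section 6 is inspired by [KZ2].

## 2. Preliminaries

### Truncation

The standard energy estimates [T] come from testing (1) with $A^{-1}u$, $A^{-1}u_t$ and $u$, and testing its time derivative with $A^{-1}u_t$. They use only (H1) and its consequence
$$-\kappa|s|\le\int_0^sf\le sf(s)+\kappa s^2/2.$$
Orbits of $H^2$-balls are bounded in $H^2$, and there is an absorbing $H^2$-ball whose radius depends only on $\kappa$ and $\Omega$.

We may increase $R_0$ and $\theta$. Take $R_0$ larger than the absorbing radius, put $\mathcal B=\bigcup_{t\ge0}S_tB_{R_0}$, and choose $R$ with $\mathcal B\subset B_R$.

Replace $f$ by $f\circ\chi$. Here $\chi$ is smooth, odd and eventually constant, $0\le\chi'\le1$, and $\chi(s)=s$ on the range of all solutions starting in $B_{R+2}$. This preserves (H1) with the same $\kappa$. It therefore changes neither these solutions, nor $\mathcal A$, nor the set $Z$ of equilibria. **From now on $f$ and all its derivatives are bounded.**

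### Parabolic estimates

Consider
$$v_t+A\big(Av+\Pi(Vv)\big)=0,\qquad \|V(t)\|_{L^\infty}\le\sup|f'|.\tag{2}$$
The difference of two solutions $u_1,u_2$ of (1) satisfies (2) with
$$V=\int_0^1f'\big(su_1+(1-s)u_2\big)\,ds.\tag{3}$$
The case $u_1=u_2$ gives the linearized equation. Duhamel's formula and the singular Gronwall lemma yield
$$\|v(t)\|_b\le C(t-s)^{-(b-a)/4}\|v(s)\|_a\qquad(-2\le a\le b<2,\quad 0<t-s\le1).\tag{4}$$
In particular $S_t$ extends to $H^{-1}$, and $S:=S_1$ is globally Lipschitz from $H^{-1}$ to $X$.

The map $F:X\to H$ is smooth with bounded derivatives. By [H, §§3.4–3.5], $(t,u)\mapsto S_tu$ is smooth from $(0,\infty)\times X$ to $X$. Also, if $V$ is $C^1$ in time with values in $L^\infty$, solutions of (2) are $C^1$ with values in $X$ after their initial time. The variational equations and (4) show that every derivative of $S:X\to X$ of positive order is globally bounded.

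Sobolev embedding and interpolation give
$$\|v\|_{L^4}\le C|v|^{1/8}\|v\|_1^{7/8}.\tag{5}$$
Applying Duhamel's formula to two linearized equations and using (4) and (5), we get
$$|(DS(a)-DS(a'))\xi|\le C|a-a'|\,|\xi|\int_0^1(1-s)^{-1/4}s^{-7/8}\,ds.$$
Thus $S:H^{-1}\to H^{-1}$ has a bounded, globally Lipschitz derivative.

### Finite length

Let $E(u)=\frac12\|u\|_1^2+\int_\Omega\int_0^{u(x)}f$. Its $L^2$ gradient is $E'(u)=Au+F(u)$, and $\frac d{dt}E(u)=-|u_t|^2$ along solutions.

**Lemma 3.** The set $E(Z)$ is finite. There are $\sigma\in(0,\frac12]$ and $C$ such that every solution starting in $B_{R+2}$ satisfies, for $0<s<t$,
$$\operatorname{dist}(E(u),E(Z))^{1-\sigma}\le C|u_t|,\qquad \int_s^t|u_t|\le C\big(E(u(s))-E(u(t))\big)^\sigma,\tag{6}$$
and also
$$\int_0^\infty\|u_t\|\,dt\le C.\tag{7}$$

*Proof.* We recall Simon's argument [S]. Let $u_*\in Z$, and let $\pi$ be the orthogonal projection onto $\ker(A+F'(u_*))$. The map $u\mapsto E'(u)+\pi(u-u_*)$ from $H^2$ to $H$ has a local inverse $\psi$ near $u_*$.

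Put $\xi=\pi(u-u_*)$. Since $u=\psi(\xi+E'(u))$, we have $\|u-\psi(\xi)\|_2\le C\|E'(u)\|$. Let $E_0$ be the restriction of $E\circ\psi$ to the kernel. Then
$$|E(u)-E_0(\xi)|\le C\|E'(u)\|^2,\qquad \|\nabla E_0(\xi)\|\le C\|E'(u)\|.$$
Under the first alternative of (H2), $E_0$ is analytic. Under the second, the equilibria fill the image of the kernel under $\psi$ near $u_*$, so $E_0$ is constant. In both cases Łojasiewicz's inequality $|E_0(\xi)-E_0(0)|^{1-\sigma}\le C\|\nabla E_0(\xi)\|$ holds near $0$. Hence
$$|E(u)-E(u_*)|^{1-\sigma}\le C\|E'(u)\|$$
in an $H^2$-neighbourhood of $u_*$.

If $E'(u_k)\to0$ in $H$, then $u_k$ is bounded in $H^2$. A subsequence converges in $H$, and then in $H^2$ because $Au_k=E'(u_k)-F(u_k)$. So finitely many of the above neighbourhoods cover $Z$, and $\|E'\|$ is bounded below outside them. It follows that $E(Z)$ is finite. Since $\|E'(u)\|=\|u_t\|_{-2}\le C|u_t|$, the first inequality in (6) also follows.

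For the second, integrate
$$|u_t|\le-C\operatorname{dist}(E(u),E(Z))^{\sigma-1}\tfrac d{dt}E(u).$$

Finally, $u_t$ solves (2) and is bounded in $H^{-2}$. By (4), $\|u_t(t)\|\le Ct^{-1/2}$ for $t\le1$, and $\|u_t(t+1)\|\le C|u_t(t)|$. This gives (7). ∎

## 3. A Dirichlet quotient bound for all time

Fix $c_0\ge1$ so that, for all $V$ as in (2),
$$q_t(v):=\|v\|_1^2+\int_\Omega V(t)v^2+c_0|v|^2\ \ge\ \tfrac12\|v\|_1^2+|v|^2.$$
We adjoin a scalar mode, which will absorb forcing terms in Section 4.

**Lemma 4.** Let $v$ solve (2), with $V$ of class $C^1$ in time with values in $L^\infty$. Let $\beta'=(c_0-\omega)\beta$, where $\omega\ge1$. Put
$$y=(v,\beta),\qquad |y|^2=|v|^2+\beta^2,\qquad \mathcal Q_t(y)=q_t(v)+\omega\beta^2,\qquad\Lambda=\mathcal Q_t(y)/|y|^2.$$
Wherever $y\ne0$,
$$\frac d{dt}\log|y|=c_0-\Lambda,\qquad \frac d{dt}\Lambda^{1/8}\le C\|V_t\|,$$
with $C$ independent of $\omega$.

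*Proof.* The function $z=e^{-c_0t}y$ satisfies $\langle z',\cdot\rangle=-\mathcal Q_t(z,\cdot)$. This gives the first identity, and also
$$\Lambda'=\frac{\int_\Omega V_tv^2}{|y|^2}-2\,\frac{|z'|^2|z|^2-\langle z',z\rangle^2}{|z|^4}.$$
The last fraction is nonnegative. By (5), the first is at most $C\|V_t\|\Lambda^{7/8}$. ∎

Let $V$ be given by (3), for solutions starting in $B_{R+2}$. Then (7) gives $\int_0^\infty\|V_t\|\,dt\le C$. Taking $\beta=0$, we obtain the following principle.

**(Q)** *If $v\ne0$ and $\|v\|_1\le M|v|$ at some time, then from that time on $\|v\|_1\le M'|v|$, and $\log|v|$ decreases at rate at most $M'$. Here $M'$ depends only on $M$.*

In particular, backward uniqueness holds for (2). Principle (Q) also holds when the potential is run backwards in time. The corresponding solution operators are the $H^{-1}$-adjoints of those of (2).

## 4. Tracking by correcting finitely many modes

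**Proposition 5.** For all sufficiently large $\theta$ there are $N_*,\varepsilon_*,C$ with the following property. If $u_0\in\mathcal B$ and $|\zeta|\le\varepsilon_*$, there is $\xi\in P_{N_*}H$ such that
$$|S^j(u_0+\zeta+\xi)-S^ju_0|\le Ce^{-\theta j}|\zeta|\qquad(j\ge0).$$

*Proof.* Put $U_j=DS(S^ju_0)$.

*Step 1: an adjoint estimate.* Let $(z_j)_{j\ge0}$ be a nonzero finitely supported sequence in $H^{-1}$ with $P_{N_*}z_0=0$. Set
$$v_j=U_j^*z_{j+1},\qquad g_j=z_j-v_j,\qquad\Gamma=\sum_je^{-\theta j}|g_j|>0.$$
We claim that if $\theta$ is large and $\lambda_{N_*+1}^2\ge6\theta$, then
$$|z_j|\le Ce^{3\theta j/2}\,\Gamma.\tag{8}$$

We have $v_j=U_j^*v_{j+1}+U_j^*g_{j+1}$. So the $v_j$ are the values of a solution $v(t)$ of the adjoint equation that vanishes for large $t$ and, as $t$ decreases, jumps by $U_j^*g_{j+1}$ at $t=j$. Apply Lemma 4 in reversed time with $\beta(t)=M\Gamma e^{\theta t}$ and $\omega=\theta+c_0$. For large $t$ we have $\Lambda=\omega$.

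By (4), the jump at $j$ has size at most $C|g_{j+1}|=:\varepsilon_j\beta(j)$ in both norms $|\cdot|$ and $q_j^{1/2}$. Since $\mathcal Q^{1/2}\ge|y|\ge\beta$, it multiplies each of $\mathcal Q^{1/2}$ and $|y|$ by a factor in $[1-\varepsilon_j,1+\varepsilon_j]$. Choose $M=M(\theta)$ so that $\sum\varepsilon_j\le Ce^\theta/M\le1/100$. Then, at all times,
$$\Lambda\le1.1\,(\omega^{1/8}+C_1)^8\le\tfrac32\theta.$$
The last inequality holds for large $\theta$, because $C_1$ does not depend on $\theta$. Consequently $|y(j)|\le2e^{3\theta j/2}|y(0)|$.

At $t=0$,
$$6\theta|Q_{N_*}v_0|^2\le\|v_0\|_1^2\le3\theta|y(0)|^2,\qquad |P_{N_*}v_0|\le|g_0|\le\Gamma.$$
Hence $|y(0)|^2\le2(1+M^2)\Gamma^2$, and (8) follows.

*Step 2: the linear problem.* Suppose $|h_j|\le\delta e^{-2\theta j}$. By (8), the map $(g_j)\mapsto\sum\langle h_j,z_j\rangle$ is a well-defined linear functional bounded by $C\delta\Gamma$. By Hahn–Banach it equals $\sum\langle w_j,g_j\rangle$ for a sequence with $|w_j|\le C\delta e^{-\theta j}$. Testing with $z$ supported at one index gives
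$$w_0-h_0\in P_{N_*}H,\qquad w_{j+1}=U_jw_j+h_{j+1}.\tag{9}$$

*Step 3: iteration.* The remainder $\mathcal R_j(w)=S(S^ju_0+w)-S^{j+1}u_0-U_jw$ satisfies
$$|\mathcal R_j(w)-\mathcal R_j(w')|\le C(|w|+|w'|)|w-w'|.$$
Let $w^0=0$, and let $w^1$ solve (9) with $h=(\zeta,0,0,\dots)$. Let $w^{k+1}-w^k$ solve (9) with $h_0=0$ and $h_{j+1}=\mathcal R_j(w_j^k)-\mathcal R_j(w_j^{k-1})$.

In the norm $[w]=\sup_je^{\theta j}|w_j|$, Step 2 gives $[w^1]\le C|\zeta|$ and
$$[w^{k+1}-w^k]\le C\big([w^k]+[w^{k-1}]\big)[w^k-w^{k-1}].$$
For small $|\zeta|$ the iterates converge to some $w$ with $[w]\le2C|\zeta|$. Then $S^ju_0+w_j$ is an orbit of $S$, and $\xi=w_0-\zeta$ lies in $P_{N_*}H$. ∎

## 5. The set $K$

Fix $\theta$ large enough for Proposition 5 and for Lemma 9 below, whose proof does not involve $K$. For large $N_1\ge N_*$, put $\lambda=\lambda_{N_1+1}$, $\phi=\phi_{N_1+1}$ and
$$\mathcal D=\{\lambda^{-1}\phi+p:\ p\in P_{N_1}H,\ \|p\|_2\le R+1\}\subset B_{R+2}.$$
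For an interval $I$ let $K_I=\bigcup_{t\in I}S_t\mathcal D$, and define
$$K=\mathcal A\cup K_{[1,\infty)}.$$
This set is forward invariant. It is compact in $X$ because $\mathcal A$ attracts $\mathcal D$.

**Proof of Theorem 1(a).** For $u_0\in\mathcal B$ take $\zeta=\lambda^{-1}\phi-Q_{N_1}u_0$, so that $|\zeta|\le(R+1)\lambda^{-3/2}$. If $N_1$ is large, Proposition 5 applies and gives $\xi$ with $\|\xi\|_2\le1$. Then $v_0=u_0+\zeta+\xi$ lies in $\mathcal D$, and (4) gives the required estimate. ∎

We have proved (a) for all $u_0\in\mathcal B$. Since $\mathcal A=S^j\mathcal A\subset\mathcal B$, it follows that $K_{[1,\infty)}$ is dense in $K$.

**Lemma 6.** Let $N_1$ be large. Then $(t,a)\mapsto S_ta$ is an injective immersion on $(0,\infty)\times\mathcal D$, and a homeomorphism from $[1,\infty)\times\mathcal D$ onto $K\setminus\mathcal A$. There are $C,b$ such that, for $x,y\in K$, $t\ge0$ and all large $N$,
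$$\|x-y\|_X\le C|P_N(x-y)|,\qquad |x-y|\le e^{bt}|S_tx-S_ty|.\tag{10}$$

*Proof.* Along a solution, $\eta(t)=\lambda(u(t),\phi)$ satisfies
$$\eta'=-\lambda^2\big(\eta+(F(u),\phi)\big).$$
For solutions starting in $B_{R+2}$ and large $N_1$, we have $|(F(u),\phi)|\le\lambda^{-1/2}\|F(u)\|_1\le\frac12$. Thus $|\eta|\le\frac12$ on $\mathcal A$. A solution starting in $\mathcal D$ has $\eta(0)=1$, $\eta'(0)<0$, and $\eta(t)<1$ for $t>0$. By backward uniqueness, the map $(t,a)\mapsto S_ta$ is therefore injective and misses $\mathcal A$. Since $\mathcal A$ attracts $\mathcal D$, it is a homeomorphism as stated.

Suppose that $s\,\partial_tS_ta+DS_t(a)\xi$ vanishes at some $t>0$, where $s\in\mathbb R$ and $\xi\in P_{N_1}H$. This function solves (2), so it vanishes at all smaller positive times. Letting $t\to0$ in its $\phi$-component gives $s\eta'(0)=0$. Hence $s=0$, and then $\xi=0$. So the map is an immersion.

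Next we show that $\|x-y\|_X\le C|x-y|$ for $x\in K$ and $y\in K_{[1,2]}$. Otherwise there are pairs for which the ratio tends to infinity, and we may assume both points converge to one point of $K_{[1,2]}$. Their parameters $(t,a)$ then converge as well. Divide $x-y$ by the distance between the parameters. A subsequence converges in $X$ to a nonzero tangent vector, which is a contradiction.

Every pair in $K_{[1,\infty)}$ is a forward image of a pair of this kind. By (Q) and density, the second inequality in (10) holds on $K$.

If $x,y\notin K_{[1,2]}$, write $x=Sx'$ and $y=Sy'$ with $x',y'\in K$. Then
$$\|x-y\|_X\le C|x'-y'|\le Ce^b|x-y|.$$
So $\|x-y\|_X\le C|x-y|$ on all of $K$. For large $N$ this implies $|Q_N(x-y)|\le\frac12|x-y|$, which proves the first inequality in (10). ∎

Thus $K$ is a Lipschitz graph. The next two sections show that it lies in a $C^n$ graph.

## 6. Rapidly attracting smooth manifolds near an equilibrium

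**Proposition 7.** Let $u_*\in Z$, $k\ge2$ and $\alpha>0$. There are a ball $\mathcal U\subset X$ about $u_*$, a constant $C$, and a map $\Xi\in C_b^k(X;X)$ that factors through a finite-rank linear map, such that
$$a,Sa,\dots,S^Ja\in\mathcal U\quad\Longrightarrow\quad\|S^Ja-\Xi(S^Ja)\|_X\le Ce^{-\alpha J}.$$

*Proof.* Translate $u_*$ to $0$ and write $S=T+r$, where $T=DS(0)$ is compact on $X$.

*The linear problem.* Call $\mu>0$ admissible if $T$ has no spectrum of modulus $e^{-\mu}$. Let $\pi_\mu$ be the finite-rank Riesz projection for the spectrum of larger modulus. Let $Y_\mu$ be the space of sequences $(w_j)_{j\le0}$ with
$$[w]_\mu=\sup_je^{\mu j}\|w_j\|_X<\infty.$$
Consider
$$w_j=(T+L_{j-1})w_{j-1}+h_j\quad(j\le0),\qquad\pi_\mu w_0=\pi_\mu p.\tag{11}$$
If $\mu$ is admissible and $\sup\|L_j\|$ is small, (11) has a unique solution in $Y_\mu$, and $[w]_\mu\le C_\mu(\|\pi_\mu p\|_X+[h]_\mu)$. Indeed, for $L=0$ the solution is
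$$w_j=T^j\pi_\mu p-\sum_{j<i\le0}T^{j-i}\pi_\mu h_i+\sum_{i\le j}T^{j-i}(I-\pi_\mu)h_i,$$
and the general case follows by contraction.

*Parameters.* Choose, in this order:

- $\gamma>0$ with $(0,\gamma]$ admissible, and an integer $m\ge\alpha/\gamma$;
- $\mu_0=\gamma$, and admissible $\mu_i\ge(k+2)(\mu_{i-1}+\gamma)$ for $1\le i\le m$;
- $\nu>0$ with $(k+1)\nu\le\gamma$ and every interval $[\mu_i,\mu_i+(k+1)\nu]$ admissible.

We will use only the finitely many positive weights $l\nu$ and $\mu_i+l\nu$ with $l\le k+1$. Cut off $r$, leaving it unchanged on a small ball $\mathcal U$. We can arrange that $r\in C_b^\infty$ and that $\sup\|Dr\|$ meets the smallness condition for all these weights.

For an integer $J_0$, let $r_j=r$ for $j\ge-J_0$ and $r_j=0$ otherwise. The map $w\mapsto(r_j(w_j))$ is then smooth on each $Y_\mu$. All constants below are independent of $J_0$.

*Construction.* Let $\bar u(p)\in Y_\nu$ solve
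$$\bar u_j=T\bar u_{j-1}+r_{j-1}(\bar u_{j-1}),\qquad\pi_\gamma\bar u_0=\pi_\gamma p.$$
It exists by contraction and is smooth in $p$. Differentiating and using (11) gives, inductively, $[D^l\bar u]_{l\nu}\le C$ for $1\le l\le k+1$.

Put
$$L_j=Dr_j(\bar u_j),\qquad \mathcal R_j(w)=r_j(\bar u_j+w)-r_j(\bar u_j)-L_jw.$$
Let $w^0=0$. For $1\le i\le m$, let $w^i$ solve (11) with weight $\mu_i$, datum $p-\bar u_0$, and forcing $h_j=\mathcal R_{j-1}(w_{j-1}^{i-1})$. We claim that, for bounded $p$,
$$[D^lw^i]_{\mu_i+l\nu}\le C\qquad(0\le l\le k+1).\tag{12}$$

We use induction on $i$, and then on $l$. A derivative of the forcing of order at most $k+1$ is a sum of products of at most $k+2$ factors, each bounded in $Y_{\mu_{i-1}+\gamma}$. It is therefore bounded in $Y_{\mu_i}$. The remaining terms in the equation for $D^lw^i$ have the form $D^sL\cdot D^{l-s}w^i$ with $s\ge1$, and these are bounded in $Y_{\mu_i+l\nu}$. This proves (12).

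Set $\Xi_{J_0}(p)=\bar u_0(p)+w_0^m(p)$. It depends only on $\pi_{\mu_m}p$.

*Error estimate.* Let $u_{-J},\dots,u_0$ be an orbit in $\mathcal U$ with $J\le J_0$, and take $p=u_0$. Extend $u$ by zero to $j<-J$. It satisfies the recursion for $\bar u$ up to a forcing $h^*$ supported at $-J$, and $[h^*]_\mu\le Ce^{-\mu J}$.

Let $w=u-\bar u$. Then $\pi_\gamma w_0=0$. Using (11) with the coefficients $\int_0^1Dr_j(\bar u_j+sw_j)\,ds$ gives $[w]_\gamma\le Ce^{-\gamma J}$. This is the case $i=0$ of
$$[w-w^i]_{\mu_i}\le Ce^{-(i+1)\gamma J}.\tag{13}$$

For $i\ge1$, the difference $w-w^i$ solves (11) with zero datum and forcing
$$h_j^*+\mathcal R_{j-1}(w_{j-1})-\mathcal R_{j-1}(w_{j-1}^{i-1}).$$
Since $\mathcal R_j$ is a quadratic remainder and $\mu_i\ge2\mu_{i-1}$, the norm of this forcing in $Y_{\mu_i}$ is at most
$$Ce^{-\mu_iJ}+C\big([w]_{\mu_{i-1}}+[w-w^{i-1}]_{\mu_{i-1}}\big)[w-w^{i-1}]_{\mu_{i-1}}.$$
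As $\mu_i\ge(i+1)\gamma$, (13) follows by induction. Taking $i=m$ and $j=0$ gives $\|u_0-\Xi_{J_0}(u_0)\|_X\le Ce^{-\alpha J}$.

*The limit $J_0\to\infty$.* The maps $\Xi_{J_0}$ are bounded in $C^{k+1}$ on bounded subsets of the finite-dimensional space $\pi_{\mu_m}X$. By Arzelà–Ascoli in the weak topology of $X$, a subsequence converges pointwise weakly, together with its derivatives up to order $k$. The limits are locally Lipschitz in norm, so the limit map $\Xi$ is $C^k$. The error estimate passes to the limit for every $J$. A cutoff in $\pi_{\mu_m}X$ puts $\Xi$ in $C_b^k$. ∎

## 7. The smooth graph

**Proposition 8.** For every $n\ge2$ there are $N$ and $\Psi\in C^n(P_NH;X)$ such that $u=\Psi(P_Nu)$ for all $u\in K$.

*Proof.* Call $x\in K$ *regular* if such a representation holds for all $u\in K$ near $x$. We may always increase $N$. Replacing $\Psi(p)$ by $p+Q_N\Psi(p)$, we may also assume $P_N\Psi(p)=p$.

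By (10) and a partition of unity in $P_NH$, a compact set of regular points has a neighbourhood in $K$ on which a single $\Psi$ works, with $Q_N\Psi$ compactly supported. It therefore suffices to show that every point is regular.

*Step 1: reduction to an equilibrium.* Let $h$ be a $C^n$ immersion from a finite-dimensional space into $X$, with $h(z)=x$. Suppose the image of every neighbourhood of $z$ contains a neighbourhood of $x$ in $K$. For large $N$, the map $P_Nh$ is an immersion at $z$ and has a local $C^n$ left inverse. Hence $x$ is regular.

By Lemma 6, all points of $K\setminus\mathcal A$ are therefore regular.

If $x\in\mathcal A$ is regular, so is $S_tx$: take $h=S_t\circ\Psi$. Indeed, $DS_t(x)$ is injective, $S_t:K\to S_tK$ is a homeomorphism, and $S_tK\supset K\setminus K_{[1,1+t]}$ is a neighbourhood of $\mathcal A$ in $K$.

The irregular points thus form a compact, backward invariant subset of $\mathcal A$. Suppose it is nonempty, and let $u_*$ maximize $E$ on it. Then $E$ is constant on the backward orbit of $u_*$, so $u_*\in Z$. All points of $K$ with energy greater than $E_*=E(u_*)$ are regular. We will show that $u_*$ is regular, a contradiction.

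*Step 2: backward orbits.* Choose $\varepsilon_0>0$ with $(E_*,E_*+\varepsilon_0]\cap E(Z)=\emptyset$. The set
$$K^{\rm in}=K_{[1,3]}\cup\{x\in K:E(x)\ge E_*+\varepsilon_0\}$$
is compact and consists of regular points. Fix a map $\Psi:P_{N'}H\to X$ that represents $K$ near it.

Write $x_{-i}$ for the preimage of $x$ under $S^i$ in $K$, when it exists. Every point of $K\setminus K_{[1,2]}$ has a preimage under $S$. Let $j(x)\in\{0,1,\dots,\infty\}$ be the first $i$ with $x_{-i}\in K^{\rm in}$.

For every neighbourhood $\mathcal U'$ of $u_*$ there are a neighbourhood $\mathcal O$ of $u_*$ and an integer $j_0$ such that
$$x\in K\cap\mathcal O,\quad0\le i\le j(x)-j_0\quad\Longrightarrow\quad x_{-i}\in\mathcal U'.\tag{14}$$
To see this, fix a small $\varepsilon>0$. By the first inequality in (6), a solution spends a bounded time in $\{E_*+\varepsilon\le E\le E_*+\varepsilon_0\}$. So $E(x_{-i})<E_*+\varepsilon$ if $j_0$ is large. Also $E(x)>E_*-\varepsilon$ if $\mathcal O$ is small. The second inequality in (6), together with (10), gives $\|x_{-i}-x\|_X\le C\varepsilon^\sigma$. This proves (14).

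*Step 3: inverting $S^j$.* Below, the exponents $b,b_1,b_2$ do not depend on the rate $\alpha$ used in Step 4, although $c$ and $C$ may. None of them depends on $x$ or $j$.

Let $a\in K^{\rm in}$. A tangent vector $v=D\Psi(P_{N'}a)\xi$ satisfies $\|v\|_1\le C|\xi|\le C|v|$. By (Q) and the chain rule, we can fix $N$ and $b$ such that (10) holds and
$$|P_NDS^j(a)v|\ge\tfrac12e^{-bj}|\xi|,\qquad\sup_X\|D^lS^j\|\le Ce^{bj}\quad(1\le l\le n+1).$$

Now let $j=j(x)<\infty$, $a=x_{-j}$ and $h=P_NS^j\circ\Psi$. Let $W$ be a linear left inverse of $Dh(P_{N'}a)$ with norm at most $2e^{bj}$. The map $Wh$ has derivative $I$ at $P_{N'}a$, and its derivatives of orders $1,\dots,n$ are bounded by $Ce^{2bj}$. It is therefore a diffeomorphism, with $\|D(Wh)-I\|\le\frac12$, on a ball of radius $ce^{-2bj}$. Put
$$\Sigma_x=\Psi\circ(Wh)^{-1}\circ W.$$
For a suitable $b_1$, this map is defined on the ball of radius $ce^{-b_1j}$ about $P_Nx$, and
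$$\Sigma_x(P_Nx)=a,\qquad\|D^l\Sigma_x\|\le Ce^{b_1j}\quad(1\le l\le n).$$

We claim that, for $b_1$ large and $c$ small,
$$S^j\Sigma_x(P_Ny)=y\qquad\text{if }y\in K\text{ and }|P_N(y-x)|<ce^{-b_1j}.\tag{15}$$
For $i<j$, the point $x_{-i}$ lies in $K\setminus K_{[1,3]}$, which is at positive distance from $K_{[1,2]}$. By (10) and induction, $y_{-i}$ exists for all $i\le j$, and
$$\|y_{-i}-x_{-i}\|_X\le Ce^{bi}|P_N(y-x)|.$$
Hence $y_{-j}=\Psi(p)$, where $p=P_{N'}y_{-j}$ lies in the ball on which $Wh$ is injective. Since $h(p)=P_Ny$, we get $\Sigma_x(P_Ny)=y_{-j}$. This proves (15).

*Step 4: local extensions of the error.* Apply Proposition 7 with $k=n+1$ and a large $\alpha$, and put $G(u)=u-\Xi(u)$. Use (14) with $\mathcal U'$ the concentric ball of half the radius of $\mathcal U$. Let $x\in K\cap\mathcal O$.

If $j(x)=\infty$, Proposition 7 gives $G(x)=0$.

Suppose $j=j(x)<\infty$, and put $a=x_{-j}$ and $\rho=ce^{-bj}$ with $c$ small. Orbits starting within distance $2\rho$ of $a$ lie in $\mathcal U$ at times $j_0,\dots,j$. Hence $\|G\circ S^j\|_X\le Ce^{-\alpha j}$ on that ball. For $j<j_0$ this bound is trivial.

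Taylor's formula along lines and polarization give, on the ball of radius $\rho$ about $a$,
$$\|D^l(G\circ S^j)\|\le C\big(s^{-l}e^{-\alpha j}+s^{n+1-l}e^{bj}\big)\qquad(0<s\le\rho,\ l\le n).$$
Take $\alpha\ge(n+1)b$ and $s=ce^{-\alpha j/(n+1)}$. The right side is then at most $Ce^{(b-\alpha/(n+1))j}$.

Let $r_j=c'e^{-(b+b_1)j}$, with $c'$ so small that $\Sigma_x$ maps the ball of radius $r_j$ about $P_Nx$ into the ball of radius $\rho$ about $a$. On the former ball, $g_x=G\circ S^j\circ\Sigma_x$ satisfies
$$\|g_x\|_{C^n}\le Ce^{(b_2-\alpha/(n+1))j},\qquad g_x(P_Ny)=G(y)\quad\text{for }y\in K.\tag{16}$$
The identity follows from (15). We fix $\alpha>(n+1)\big(b_2+n(b+b_1)\big)$.

*Step 5: gluing.* For each finite $j$, choose a maximal $r_j/4$-separated subset of
$$\{P_Nx:\ x\in K\cap\mathcal O,\ j(x)=j\}.$$
List all the chosen points as $P_Nx_1,P_Nx_2,\dots$ in order of increasing $j$. For a point of generation $j$, let $\chi_i$ be a rescaled bump function, equal to $1$ within distance $r_j/4$ of $P_Nx_i$ and supported within distance $r_j/2$. Put
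$$\psi_i=\chi_i\prod_{i'<i}(1-\chi_{i'}),\qquad g=\sum_i\psi_i\,g_{x_i}.$$

Each point meets a bounded number of supports from each generation. Therefore $\|\psi_i\|_{C^n}\le C((j+1)/r_j)^n$ in generation $j$. By (16) and the choice of $\alpha$, the series converges in $C^n$.

For $y\in K\cap\mathcal O$ we have $g(P_Ny)=G(y)\sum_i\psi_i(P_Ny)$. The sum equals $1$ if $j(y)<\infty$, and $G(y)=0$ otherwise. Thus
$$y=\mathcal Y(y):=\Xi(y)+g(P_Ny)\qquad(y\in K\cap\mathcal O).$$

The map $\mathcal Y$ is $C^n$, and $D\mathcal Y(u_*)$ has finite rank. So $\|Q_{N''}D\mathcal Y(u_*)\|_{X\to X}<1$ for large $N''$. By the implicit function theorem, the equation $q=Q_{N''}\mathcal Y(p+q)$ determines $q$ near $u_*$ as a $C^n$ function of $p\in P_{N''}H$. Hence $u_*$ is regular. ∎

## 8. The prepared equation and its attractor

**Proof of Theorem 1(b).** Apply Proposition 8 with smoothness $n+2$, obtaining $\Psi$ on $P_{N_2}H$. On $K$, with $p=P_{N_2}u$, we have $u_t=D\Psi(p)\dot p$. Equation (1) then gives
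$$u=-A^{-1}F(\Psi(p))+A^{-2}D\Psi(p)\big[A^2p+AP_{N_2}F(\Psi(p))\big].$$
After a cutoff, the right side is a compactly supported $C^{n+1}$ map $\Psi_*:P_{N_2}H\to H^2$, with $u=\Psi_*(P_{N_2}u)$ on $K$. For $N\ge N_2$, define
$$\Phi_N(p)=Q_N\Psi_*(P_{N_2}p).$$
Its graph contains $K$. The derivatives of $\Psi_*$ have compact ranges, so $\|\Phi_N\|_{C^{n+1}}\to0$. ∎

**Proof of the first assertion of Theorem 1(c).** With $p=P_Nu$, put
$$g_N(p)=-A^2p-AP_NF(p+\Phi_N(p)),$$
$$\tilde F(u)=P_NF(p+\Phi_N(p))-A\Phi_N(p)-A^{-1}D\Phi_N(p)g_N(p).$$
The last term involves only $P_{N_2}g_N(p)$, and it vanishes when $P_{N_2}p$ is large. Hence $\tilde F\in C_b^n(H;H)$.

In the variables $p$ and $q=Q_Nu-\Phi_N(p)$, the prepared equation reads
$$\dot p=g_N(p),\qquad\dot q=-A^2q.\tag{17}$$
Let $\tilde S_t$ be its semigroup. Since $g_N$ is globally Lipschitz, $\tilde S_t\mathcal M_N=\mathcal M_N$. The solution with data $(p_0,q_0)$ differs from the one with data $(p_0,0)$ by exactly $e^{-tA^2}q_0$. Thus $\mathcal M_N$ is an inertial manifold. Solutions of (1) in $K$ satisfy (17) with $q=0$, so $\tilde F=F$ on $K$. ∎

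It remains to show that the preparation does not enlarge the attractor. For $u\in H^{-1}$ define
$$d(u)=\inf\{|u-S^Ja|+e^{-\theta J}:\ a\in\mathcal B,\ J=0,1,2,\dots\}.$$
This function is $1$-Lipschitz and vanishes exactly on $\mathcal A$. Tracking on $\mathcal B$ gives
$$\operatorname{dist}_{H^{-1}}(u,K)\le C\,d(u).\tag{18}$$

**Lemma 9.** If $\theta$ is large enough, there are $\tau\in\mathbb N$ and $\delta_0>0$ such that $d(S^\tau u)\le\frac12d(u)$ whenever $d(u)\le\delta_0$.

*Proof.* Choose $\tau_0$ such that $S^{\tau_0}$ maps the closed unit $H^{-1}$-neighbourhood of $\mathcal B$ into $\mathcal B$. Put $\tau=\tau_0+3$. Let $L\ge1$ be a Lipschitz constant of $S^{\tau-1}$ on $H^{-1}$, and put $\varepsilon=1/(16L)$.

For $a\in\mathcal B$ let $U_j=DS(S^ja)$. There is $b$, independent of $\theta$, $a$ and $J$, such that
$$|U_J^*z|\le\varepsilon|z|+e^{bJ}|U_0^*\cdots U_J^*z|\qquad(z\in H^{-1}).$$
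Indeed, suppose $|U_J^*z|>\varepsilon|z|$. By Lemma 4, the adjoint solution has $\Lambda\le c_0+\log(1/\varepsilon)$ at some time in $(J,J+1)$, and (Q) applies from then on.

By separation of convex sets, it follows that for every $\zeta$ there is $\xi$ with
$$|\xi|\le e^{bJ}|\zeta|,\qquad|U_J\zeta-U_J\cdots U_0\xi|\le\varepsilon|\zeta|.\tag{19}$$

Let $\delta=d(u)$ be small. The case $\delta=0$ is trivial, so assume $\delta>0$. Let $J$ be the least integer with $e^{-\theta J}\le2\delta$. Since $\mathcal B$ is forward invariant, there is $a\in\mathcal B$ such that $\zeta=u-S^Ja$ satisfies $|\zeta|\le2\delta$. With $\xi$ from (19), Taylor's formula in $H^{-1}$ gives
$$|Su-S^{J+1}(a+\xi)|\le2\varepsilon\delta+Ce^{b'J}\delta^2,$$
where $b'\ge b$ is independent of $\theta$.

Take $\theta\ge\max(1,2b')$. Then $e^{b'J}\le C\delta^{-1/2}$. For small $\delta$, the right side above is at most $3\varepsilon\delta$, and $|\xi|\le1$. Hence $S^{J+\tau}(a+\xi)\in S^{J+3}\mathcal B$, and
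$$d(S^\tau u)\le3\varepsilon L\delta+e^{-\theta(J+3)}\le\big(\tfrac3{16}+2e^{-3}\big)\delta\le\tfrac12\delta.\qquad∎$$

**Proof of the second assertion of Theorem 1(c).** We first show that, for each fixed $t$,
$$|\tilde S_tu_0-S_tu_0|\le o(1)\,d(u_0)\quad\text{as }N\to\infty,\ \text{uniformly in }u_0\in\mathcal M_N.\tag{20}$$

Take $v_0\in K$, and put
$$v=S_tv_0=\tilde S_tv_0,\qquad w=S_tu_0-v,\qquad\tilde w=\tilde S_tu_0-v,\qquad z=w-P_N\tilde w.$$
By the definition of $\Phi_N$, we have $\|Q_N\tilde w\|_2\le\varepsilon_N|P_N\tilde w|$ with $\varepsilon_N\to0$. The function $z$ satisfies
$$z_t+A^2z+AP_N\big(F(v+w)-F(v+\tilde w)\big)+AQ_N\big(F(v+w)-F(v)\big)=0.$$
Test this equation with $A^{-1}z$, and use
$$\|w-\tilde w\|\le\|z\|+C\varepsilon_N(|w|+|z|),\qquad\|z\|^2\le|z|\|z\|_1,\qquad\|Q_Nz\|\le\lambda_{N+1}^{-1/2}\|z\|_1.$$
The result is
$$\frac d{dt}|z|^2\le C|z|^2+C\big(\varepsilon_N^2+\lambda_{N+1}^{-1}\big)\|w\|^2.$$
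We have $|z(0)|\le C\varepsilon_N|u_0-v_0|$, and (4) gives $\int_0^t\|w\|^2\le C_t|u_0-v_0|^2$. By Gronwall's lemma, $|w(t)-\tilde w(t)|\le o(1)|u_0-v_0|$. Minimizing over $v_0$ and using (18) proves (20).

Since $F$ is bounded, (17) has a global attractor $\mathcal A_N\subset\mathcal M_N$, bounded in $H^{-1}$ uniformly in $N$. It contains the compact invariant set $\mathcal A$. Put $\delta_N=\sup_{\mathcal A_N}d$.

There is $k_0$, independent of $N$, with $S^{k_0}\mathcal A_N\subset\mathcal B$. Invariance of $\mathcal A_N$ and (20) give
$$\delta_N\le e^{-\theta(k-k_0)}+o(1)\qquad\text{for each fixed }k\ge k_0.$$
Thus $\delta_N\to0$. For large $N$, Lemma 9 and (20) then give $\delta_N\le(\frac12+o(1))\delta_N$. Hence $\delta_N=0$, and $\mathcal A_N=\mathcal A$. This completes the proof of Theorem 1. ∎

## 9. Proof of Proposition 2

The obstruction is a resonance, as in Sell's example (see [CLS, KZ2]). Here $f'(0)=0$ and $f''(0)\ne0$. For large $N$ choose an integer $j$ with $8j^2<\lambda_N<10j^2$, and put
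$$k=j(1,-2,1),\qquad l=j(2,2,0).$$
The squared lengths of $k$, $l$ and $k+l$ are $6j^2$, $8j^2$ and $10j^2$.

Suppose the graph of $\Phi$ is locally invariant and $\Phi(0)=0$. Then, in each Fourier coefficient,
$$D\Phi(p)\big[A^2p+AP_NF(p+\Phi(p))\big]=A^2\Phi(p)+AQ_NF(p+\Phi(p)).$$
Let $\varphi$ be the coefficient of $e^{i(k+l)\cdot x}$ in $\Phi$, and complexify the derivatives at $0$. The first-order terms give $D\Phi(0)A^2=A^2D\Phi(0)$. Hence $D\varphi(0)=0$, and $D\Phi(0)$ annihilates $e^{ik\cdot x}$ and $e^{il\cdot x}$. The second-order terms then give
$$(36+64-100)\,j^4\,D^2\varphi(0)\big[e^{ik\cdot x},e^{il\cdot x}\big]=10j^2f''(0).$$
The left side is zero and the right side is not, a contradiction. ∎

## References

[AN] S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, *Comm. Pure Appl. Math.* 20 (1967).

[BT] C. Bardos, L. Tartar, Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines, *Arch. Rational Mech. Anal.* 50 (1973).

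[CFNT] P. Constantin, C. Foias, B. Nicolaenko, R. Temam, *Integral Manifolds and Inertial Manifolds for Dissipative Partial Differential Equations*, Springer, 1989.

[CLS] S.-N. Chow, K. Lu, G. Sell, Smoothness of inertial manifolds, *J. Math. Anal. Appl.* 169 (1992).

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[EKZ] A. Eden, V. Kalantarov, S. Zelik, Counterexamples to regularity of Mañé projections in the theory of attractors, *Russian Math. Surveys* 68 (2013).

[FST] C. Foias, G. Sell, R. Temam, Inertial manifolds for nonlinear evolutionary equations, *J. Differential Equations* 73 (1988).

[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[KLSZ] A. Kostianko, X. Li, C. Sun, S. Zelik, Inertial manifolds via spatial averaging revisited, *SIAM J. Math. Anal.* 54 (2022); arXiv:2006.15663.

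[KS] C. Kuehn, J.-E. Sulzbach, Renormalized invariant manifolds, arXiv:2609.37005.

[Ku] I. Kukavica, Fourier parameterization of attractors for dissipative equations in one space dimension, *J. Dynam. Differential Equations* 15 (2003).

[KZ1] A. Kostianko, S. Zelik, Inertial manifolds for the 3D Cahn–Hilliard equations with periodic boundary conditions, *Commun. Pure Appl. Anal.* 14 (2015); arXiv:1412.4436.

[KZ2] A. Kostianko, S. Zelik, Smooth extensions for inertial manifolds of semilinear parabolic equations, *Anal. PDE* 17 (2024); arXiv:2102.03473.

[MS] J. Mallet-Paret, G. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, *J. Amer. Math. Soc.* 1 (1988).

[NLSY] Z. Niu, X. Li, C. Sun, X. Yang, Smoothness of inertial manifold for the Burgers equation, arXiv:2604.21226.

[PRS] E. Pinto de Moura, J. C. Robinson, J. J. Sánchez-Gabites, Embedding of global attractors and their dynamics, arXiv:1008.2329.

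[R] A. V. Romanov, Finite-dimensional limiting dynamics for dissipative parabolic equations, *Sb. Math.* 191 (2000).

[RH] P. Rybka, K.-H. Hoffmann, Convergence of solutions to Cahn–Hilliard equation, *Comm. Partial Differential Equations* 24 (1999).

[S] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).

[T] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.

[Z] S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, *Proc. Roy. Soc. Edinburgh Sect. A* 144 (2014); arXiv:1303.4457.
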